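\documentclass[a4paper]{amsart}

\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{inj.dim}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Totally acyclic complexes and the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Fu and Iacob, building on work of Iyengar and Krause and of Murfet and Salarian, characterized the Gorenstein rings among commutative noetherian rings of finite Krull dimension by nine conditions on complexes. We give a short elementary proof of their theorem (Theorem 2). From a free resolution of $R/\fm$ we write down an acyclic complex of free modules, and a comparison of degrees shows (Theorem 1) that it can be totally acyclic only if $R_\fm$ is Gorenstein. This one computation settles the projective, injective and flat cases together. No dualizing complexes, completions, triangulated categories or complete cotorsion pairs are used.\\
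In the last section a simpler form of the same complex gives a short proof (Theorem 3) of their result on noncommutative rings with the Auslander condition.
\end{abstract}
\maketitle

\section{introduction}

Gorenstein homological algebra replaces the projective, injective and flat modules by the larger classes $\GP$, $\GI$ and $\GF$ of Gorenstein projective, injective and flat modules. These consist of the cycles of totally acyclic complexes, that is, of acyclic complexes that stay acyclic under certain $\Hom$ or tensor functors. Over an Iwanaga-Gorenstein ring the extra requirement is automatic, for an easy reason. The converse is the hard part: over a commutative noetherian ring that is not Gorenstein, one has to find an acyclic complex that is not totally acyclic. Our purpose is to do this by hand.

The statements use the following notation. We write $\cE$ for the class of acyclic complexes and $\Hom(X,Y)$ for the total Hom complex. Orthogonal classes of modules are taken with respect to $\Ext^1$.

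\begin{definition}
For a class of modules $\cG$, let $dw(\cG)$ consist of the complexes with all terms in $\cG$, and let $\widetilde{\cG}$ consist of the acyclic complexes with all cycle modules in $\cG$.
\end{definition}

\begin{definition}[see \cite{Gill}]
For $\cG=\GP$ or $\GF$, the class $dg(\cG)$ consists of the $X\in dw(\cG)$ such that $\Hom(X,U)$ is acyclic for all $U\in\widetilde{\cG^\perp}$. The class $dg(\GI)$ consists of the $X\in dw(\GI)$ such that $\Hom(U,X)$ is acyclic for all $U\in\widetilde{{}^\perp\GI}$.
\end{definition}

The result that we reprove is the main theorem of Estrada, Fu and Iacob \cite[Corollary 2]{EFI}. We keep their numbering of the conditions.

\medskip\noindent
\textbf{Theorem 2.} For a commutative noetherian ring $R$ with $\dim R<\infty$, these ten conditions are equivalent:\\
1. $R$ is Iwanaga-Gorenstein.\\
2. All acyclic complexes of injective modules are totally acyclic.\\
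3. All acyclic complexes of flat modules are F-totally acyclic.\\
4. $dw(\GF)\cap\cE\subseteq\widetilde{\GF}$.\\
5. $dw(\GI)\cap\cE\subseteq\widetilde{\GI}$.\\
6. $dw(\GI)=dg(\GI)$.\\
7. $dw(\GF)=dg(\GF)$.\\
8. All acyclic complexes of projective modules are totally acyclic.\\
9. $dw(\GP)\cap\cE\subseteq\widetilde{\GP}$.\\
10. $dw(\GP)=dg(\GP)$.

\medskip
In \cite{EFI} the return to condition 1 is quoted from Murfet and Salarian \cite[Theorem 4.27]{MS}. They pass to the completions of the local rings of $R$, which have dualizing complexes, and compare complexes of flat and of projective modules. Then they apply the theorem of Iyengar and Krause \cite[Corollary 5.5]{IK}, which rests on an equivalence of compactly generated homotopy categories. Christensen and Kato \cite{CK} take the same route. Christensen and Veliche \cite{CV} avoid the homotopy categories by means of a test complex of flat modules, but it is built from a dualizing complex, so for a general ring one must still pass to completions.

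We replace all of this by the following statement, whose proof needs only the comparison theorem for resolutions and Bass's formula for injective dimension.

\medskip\noindent
\textbf{Theorem 1.} For each maximal ideal $\fm$ of a commutative noetherian ring $R$ there is an acyclic complex $C$ of free modules with this property: if $\Hom(C,F)$ is acyclic for some flat module $F\neq\fm F$, then $R_\fm$ is Gorenstein.

\medskip
The complex $C$ is the cone of an explicit map into $\Hom(P,R)$, where $P$ resolves $R/\fm$. The sum of these cones over all $\fm$ is a test complex of projective modules, of the kind asked for in the survey \cite{survey}.

Several ingredients have precedents. Duals of resolutions are the compact objects of J\o rgensen \cite{Jor}, and they underlie \cite{IK}. Testing with a mapping cone, and finishing with a count over the residue field, are ideas found in \cite{CV}. For $F=R$ our count is a form of the known fact that a local ring with derived reflexive residue field is Gorenstein; compare \cite{AIL}. The book of Christensen, Foxby and Holm \cite[Theorem 19.5.25]{CFH} shows that each of 2, 3 and 8 characterizes Gorenstein rings in any Krull dimension. We know that theorem only from its statement in \cite{WLHZ}, so the comparison of proofs made above does not extend to it.

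Section 3 sorts conditions 2--10 into three groups of three, over general rings. Section 4 proves Theorems 1 and 2. Section 5 treats the noncommutative result \cite[Theorem 7]{EFI}. No result of \cite{EFI}, \cite{MS} or \cite{IK} is assumed.

\section{preliminaries}

Rings have an identity, and modules are left modules unless we say otherwise. Complexes are graded homologically, with $(\Sigma X)_n=X_{n-1}$. We put $X^*=\Hom_R(X,R)$ and $X^+=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$. The differential of $X^*$ is $\partial f=-(-1)^{|f|}f\partial$.

An acyclic complex $X$ of projective modules is \emph{totally acyclic} when $\Hom(X,T)$ is acyclic for all projective $T$. For an acyclic complex of injective modules one asks this of $\Hom(T,X)$ for all injective $T$. An acyclic complex $X$ of flat modules is \emph{F-totally acyclic} when $I\otimes X$ is acyclic for all injective right modules $I$. The cycles of these three kinds of complexes form $\GP$, $\GI$ and $\GF$. A ring is \emph{Iwanaga-Gorenstein} if, on each side, it is noetherian and of finite self-injective dimension. A commutative noetherian ring is \emph{Gorenstein} if its localizations at maximal ideals are Iwanaga-Gorenstein.

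We use five standard facts.

\begin{itemize}
\item[(A)] The functor $(-)^+$ is exact and faithful, and it takes flat modules to injective ones. For right modules $M$ and $I$ with $M$ finitely presented, $M\otimes I^+\cong\Hom(M,I)^+$. If $R$ is right coherent and $I$ is injective, then $I^+$ is flat. See \cite[Section 3.2]{EJ}.

\item[(B)] Each complex $X$ receives a quasi-isomorphism from a complex $Q$ of projective modules such that $\Hom(Q,-)$ preserves acyclicity. Dually, it has a quasi-isomorphism to a complex $J$ of injective modules such that $\Hom(-,J)$ preserves acyclicity. For a module, the ordinary resolutions have these properties. See \cite[Section 1]{AF}.

\item[(C)] The classes $\GP$ and $\GI$ are closed under extensions, and so is $\GF$ when $R$ is right coherent \cite[Theorems 2.5, 2.6 and 3.7]{Holm}.

\item[(D)] Over an Iwanaga-Gorenstein ring, projective modules have finite injective dimension and injective modules have finite projective dimension \cite[Theorem 9.1.10]{EJ}.

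\item[(E)] A commutative noetherian local ring $S$ with residue field $k$ satisfies $\id S=\sup\{n:\Ext^n_S(k,S)\ne0\}$. If this number is finite, it is at most $\dim S$ \cite[Proposition 3.1.14 and Theorem 3.1.17]{BH}.
\end{itemize}

We recall the proof of the easy direction.

\begin{lemma}
Over an Iwanaga-Gorenstein ring, conditions 2, 3 and 8 hold.
\end{lemma}

\begin{proof}
Let $X$ be an acyclic complex of projective modules. Then $\Hom(X,M)$ is acyclic for injective $M$. Since $\Hom(X,-)$ is exact, induction gives the same for all $M$ of finite injective dimension. By (D) this includes the projective modules. If $X$ consists of injective or of flat modules, apply the same induction to $\Hom(M,X)$ or $M\otimes X$, this time on the projective dimension of $M$.
\end{proof}

\section{cycles of acyclic complexes}

In this section $R$ is any ring. We show (Proposition 1) that the three conditions attached to each of $\GP$, $\GI$ and $\GF$ are equivalent. The first lemma isolates the pullback and pushout step in the proof of \cite[Theorem 1]{EFI}. Applying that step directly to resolutions makes the periodic modules used there unnecessary.

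\begin{lemma}
Let $\cA$ and $\cG$ be classes of modules, with $\cG$ closed under extensions. Suppose that each module in $\cG$ is a cycle of a complex in $dw(\cA)\cap\widetilde{\cG}$. Then each cycle of a complex in $dw(\cG)\cap\cE$ is a cycle of a complex in $dw(\cA)\cap\cE$.
\end{lemma}

\begin{proof}
Such a cycle $M$ has a left resolution $\cdots\to G_1\to G_0\to M\to0$ by modules in $\cG$. Choose an exact sequence $0\to G'\to A\to G_0\to0$ with $A\in\cA$ and $G'\in\cG$. The pullback $W=G_1\times_{G_0}A$ is an extension of $G_1$ by $G'$, so $W\in\cG$. The map $W\to A$ has the same kernel as $G_1\to G_0$, and its image is the kernel $K$ of the surjection $A\to M$. We obtain exact sequences
$$0\to K\to A\to M\to0\qquad\text{and}\qquad\cdots\to G_3\to G_2\to W\to K\to0.$$
So the step can be repeated with $K$ in place of $M$, and this yields a left resolution of $M$ by modules in $\cA$. Dually, pushouts turn a right resolution of $M$ by modules in $\cG$ into one by modules in $\cA$. Splice the two.
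\end{proof}

The next result contains \cite[Theorems 2 and 3]{EFI}. For the injective and flat cases over general rings see also \cite{EIZ}.

\begin{proposition}
Let $\cA$ be the class of projective, injective or flat modules, and let $\cG$ be $\GP$, $\GI$ or $\GF$ accordingly. In the flat case, assume that $\GF$ is closed under extensions. These conditions are equivalent:\\
a. All complexes in $dw(\cA)\cap\cE$ are totally acyclic (F-totally acyclic in the flat case).\\
b. $dw(\cG)\cap\cE\subseteq\widetilde{\cG}$.\\
c. $dw(\cG)=dg(\cG)$.
\end{proposition}

\begin{proof}
We treat the projective and flat cases together. The injective case is obtained from the projective one by reversing all arrows.

a $\Rightarrow$ b. Apply Lemma 2, using (C).

b $\Rightarrow$ c. Let $X\in dw(\cG)$ and $U\in\widetilde{\cG^\perp}$. Take $Q\to X$ as in (B) and let $Y$ be its cone. Since $\Hom(Q,U)$ is acyclic, it suffices to show that $\Hom(Y,U)$ is acyclic. By (b) the cycles of $Y$ lie in $\cG$, so $\Hom(Y,N)$ is acyclic for every module $N\in\cG^\perp$. Hence $\Hom(Y,Z)$ is acyclic, where $Z=\prod_n\Sigma^nZ_n(U)$ is the subcomplex of cycles of $U$. The exact sequence $0\to Z\to U\to\Sigma Z\to0$ stays exact under $\Hom(Y,-)$, because $\Ext^1(Y_i,Z_n(U))=0$ for all $i,n$. So $\Hom(Y,U)$ is acyclic.

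c $\Rightarrow$ a. Let $X\in dw(\cA)\cap\cE$. In the projective case let $T$ be a projective module. In the flat case let $T=I^+$ with $I$ an injective right module, so that $\Hom(X,T)\cong(I\otimes X)^+$ and $\Ext^i(-,T)\cong\Tor_i(I,-)^+$. We have to show that $\Hom(X,T)$ is acyclic. The definition of $\cG$ gives $\Ext^i(G,T)=0$ for $G\in\cG$ and $i\geq1$. So the cone $U$ of an injective resolution $T\to J$ lies in $\widetilde{\cG^\perp}$. Now $\Hom(X,U)$ is acyclic by (c) and $\Hom(X,J)$ is acyclic by (B). Hence $\Hom(X,T)$ is acyclic.
\end{proof}

The last result of this section is not needed for Theorem 2. Together with Proposition 1 it recovers \cite[Theorem 4]{EFI}. The first half of its proof is a known comparison; see \cite[Lemma 4.20]{MS} for the commutative case.

\begin{proposition}
If $R$ is right coherent and all flat modules have projective dimension at most $n$, then conditions 3 and 8 are equivalent.
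\end{proposition}

\begin{proof}
First let $X$ be an acyclic complex of projective modules. For an injective right module $I$, the module $I^+$ is flat, so it has a finite projective resolution. Thus if $X$ is totally acyclic, then $\Hom(X,I^+)\cong(I\otimes X)^+$ is acyclic. Conversely, let $X$ be F-totally acyclic and let $F_0$ be projective. Put $F_{j+1}=F_j^{++}/F_j$. The embeddings $F_j\to F_j^{++}$ are pure, so by (A) and induction each $F_j$ is flat and each $\Hom(X,F_j^{++})$ is acyclic. As $\Ext^{i}(F,F_j^{++})=0$ for flat $F$ and $i\ge1$, we have $\Ext^1(F_{n+1},F_n)\cong\Ext^{n+1}(F_{n+1},F_0)=0$. So $F_n$ is a summand of $F_n^{++}$, and $\Hom(X,F_j)$ is acyclic for $j=n,n-1,\dots,0$. The two kinds of total acyclicity therefore agree for $X$, which gives 3 $\Rightarrow$ 8.

Now let $X$ be an acyclic complex of flat modules. Take an exact sequence $0\to X'\to L\to X\to0$ with $L$ a contractible complex of projective modules. It stays exact under $I\otimes-$, so $X'$ is an acyclic complex of flat modules that is F-totally acyclic exactly when $X$ is. After $n$ such steps we reach a complex of projective modules. This gives 8 $\Rightarrow$ 3.
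\end{proof}

\section{totally acyclic complexes over commutative rings}

We now construct the test complex. The idea is that the dual of a resolution of the residue field can be resolved by shifted copies of that same resolution.

\begin{theorem}
For each maximal ideal $\fm$ of a commutative noetherian ring $R$ there is an acyclic complex $C$ of free modules with this property: if $\Hom(C,F)$ is acyclic for some flat module $F\neq\fm F$, then $R_\fm$ is Gorenstein.
\end{theorem}

\begin{proof}
\emph{The complex.} Let $P$ be a resolution of $k=R/\fm$ by finitely generated free modules, with $P_0=R$. The comparison theorem gives a chain map $P\otimes P\to P$, written $x\otimes y\mapsto x\cdot y$, with $1\cdot1=1$. Choose cycles $z_\lambda\in P^*$, of degrees $-n_\lambda$, whose classes form a $k$-basis of $H(P^*)=\bigoplus_n\Ext^n(k,R)$. Let $V$ be the graded free module with zero differential and with basis elements $e_\lambda$ of degrees $-n_\lambda$. Define
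$$\varphi\colon V\otimes P\longrightarrow P^*,\qquad \varphi(e_\lambda\otimes x)(y)=z_\lambda(x\cdot y).$$
This is a chain map, since
$$z_\lambda(\partial x\cdot y)+(-1)^{|x|}z_\lambda(x\cdot\partial y)=z_\lambda\partial(x\cdot y)=0.$$
The classes of the $e_\lambda\otimes1$ form a basis of $H(V\otimes P)=V\otimes k$. The chain map $y\mapsto1\cdot y$ lifts the identity of $k$, so it is homotopic to the identity of $P$. Hence $\varphi(e_\lambda\otimes1)$ is homologous to $z_\lambda$. Thus $\varphi$ is a quasi-isomorphism, and its cone $C$ is an acyclic complex of free modules.

\emph{The count.} If $\Hom(C,F)$ is acyclic, then $\varphi$ induces a quasi-isomorphism
$$P\otimes F\cong\Hom(P^*,F)\longrightarrow\Hom(V\otimes P,F)\cong\prod_\lambda\Sigma^{n_\lambda}\Hom(P,F).$$
On homology this reads
$$\Tor_i(k,F)\cong\prod_\lambda\Ext^{n_\lambda-i}(k,F)\qquad\text{for all }i\in\mathbb Z.$$
Since $F$ is flat and $F\ne\fm F$, the left side is nonzero exactly when $i=0$. Taking $i=0$, we find an integer $t$ with $\Ext^t(k,F)\neq0$. For each $\lambda$ the right side is then nonzero at $i=n_\lambda-t$, so $n_\lambda=t$. This says that $\Ext^n(k,R)=0$ for all $n\neq t$. Localize at $\fm$ and apply (E).
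\end{proof}

\begin{theorem}
For a commutative noetherian ring $R$ with $\dim R<\infty$, conditions 1--10 of the introduction are equivalent.
\end{theorem}

\begin{proof}
Proposition 1 and (C) give 2 $\Leftrightarrow$ 5 $\Leftrightarrow$ 6, 3 $\Leftrightarrow$ 4 $\Leftrightarrow$ 7 and 8 $\Leftrightarrow$ 9 $\Leftrightarrow$ 10.

1 $\Rightarrow$ 2, 3 and 8. This is Lemma 1.

2, 3 or 8 $\Rightarrow$ 1. Fix a maximal ideal $\fm$ and take $C$ from Theorem 1. We need a flat module $F\neq\fm F$ with $\Hom(C,F)$ acyclic. Under 8, take $F=R$. Under 2 or 3, take $F=I^+$, where $I$ is the injective envelope of $k=R/\fm$. By (A), $F$ is flat and $k\otimes F\cong\Hom(k,I)^+\neq0$. Adjunction gives
$$\Hom(C,F)\cong(I\otimes C)^+\cong\Hom(I,C^+).$$
Under 3 the middle complex is acyclic. Under 2 the last one is, because $C^+$ is an acyclic complex of injective modules.

In each case $R_\fm$ is Gorenstein, so $\id R_\fm\le d=\dim R$ by (E). For every ideal $\mathfrak a$, the module $\Ext^{d+1}(R/\mathfrak a,R)$ therefore vanishes at all maximal ideals. Hence $\id R\leq d$.
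\end{proof}

The Krull dimension entered only in the last paragraph. So we also recover \cite[Corollary 1]{EFI}.

\begin{corollary}
A commutative noetherian ring, of any Krull dimension, is Gorenstein if and only if it satisfies the equivalent conditions 3, 4 and 7.
\end{corollary}

\begin{proof}
We have just seen that 3 makes every $R_\fm$ Gorenstein. Conversely, let $R$ be Gorenstein, let $X$ be an acyclic complex of flat modules, and let $I$ be injective. Each $I_\fm$ is injective over $R_\fm$, so $(I\otimes X)_\fm\cong I_\fm\otimes_{R_\fm}X_\fm$ is acyclic by Lemma 1.
\end{proof}

\section{rings with the Auslander condition}

Let $R$ be noetherian on both sides, and let $0\to R\to E^0\to E^1\to\cdots$ be the minimal injective resolution of ${}_RR$. The \emph{Auslander condition} asks that each $E^i$ have flat dimension at most $i$. It holds for $R$ if and only if it holds for the opposite ring \cite[Theorem 3.7]{FGR}. The \emph{finitistic flat dimension} of $R$ is the supremum of the finite flat dimensions of $R$-modules.

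The proof of \cite[Theorem 7]{EFI} identifies the Gorenstein injective modules with the strongly cotorsion ones. We use the dual of a resolution instead. This time the dual is already acyclic, so no cone is needed. The bound on flat dimensions assumed in the next lemma is the hypothesis under which Wang, Li, Hu and Zhu extend that theorem \cite[Theorem 1.4]{WLHZ}. For the relation between finitistic and self-injective dimensions under the Auslander condition, see Huang and Qin \cite{HQ}.

\begin{lemma}
Suppose that every $E^i$ has flat dimension at most $d$, and that all acyclic complexes of injective left modules are totally acyclic. Then $\id R_R\le d$.
\end{lemma}

\begin{proof}
Let $N$ be a finitely generated right module. We show that the finitely generated left module $M=\Ext^{d+1}(N,R)$ is zero. If $L$ is a resolution of $N$ by finitely generated free modules, then $\Hom(L^*,E^i)\cong L\otimes E^i$. As $E^i$ is injective, this gives the standard isomorphism
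$$\Hom(M,E^i)\cong\Tor_{d+1}(N,E^i),$$
whose right side vanishes. So $\Ext^i(M,R)=0$ for all $i\geq0$. Thus $P^*$ is acyclic, where $P$ is a resolution of $M$ by finitely generated free modules, and $(P^*)^+$ is an acyclic complex of injective left modules. Let $I$ be the injective envelope of $M$. By hypothesis the complex
$$\Hom(I,(P^*)^+)\cong(P^*\otimes I)^+\cong\Hom(P,I)^+$$
is acyclic. Hence $\Hom(M,I)=H_0\Hom(P,I)=0$, and so $M=0$.
\end{proof}

\begin{theorem}
Suppose that $R$ is noetherian on both sides, satisfies the Auslander condition, and has finite finitistic flat dimension on at least one side. These conditions are equivalent:\\
1. $R$ is Iwanaga-Gorenstein.\\
2. On both sides, all acyclic complexes of injective modules are totally acyclic.
\end{theorem}

\begin{proof}
1 $\Rightarrow$ 2. Apply Lemma 1 to $R$ and to its opposite ring.

2 $\Rightarrow$ 1. By symmetry we may assume that the finitistic flat dimension $d$ of left modules is finite. Each $E^i$ has finite flat dimension, hence flat dimension at most $d$. Lemma 3 gives $\id R_R\le d$. So the minimal injective resolution of $R_R$ has length at most $d$, and by the Auslander condition its terms have flat dimension at most $d$. Lemma 3 for the opposite ring now gives $\id{}_RR\leq d$.
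\end{proof}

\end{document}
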